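\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mfD}{\mathfrak{D}}
\newcommand{\mfX}{\mathfrak{X}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ve}{\vec{\varepsilon}}
\newcommand{\Mbar}{\overline{\mathfrak{M}}_{g,r}}
\newcommand{\Tanbar}{\overline{\mathfrak{T}}\mathfrak{an}_{g,r,-\ve}}
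\newcommand{\MOp}{\mathfrak{M}\overline{\mathfrak{O}}\mathfrak{p}^{\mathrm{Zzz...}}_{\sltwo,g,r,[\ve\,]}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Tango structures via Euler vector fields]
{Tango structures and dormant Miura opers\\ via Euler vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wakabayashi's theorem that pre-Tango structures and
dormant generic Miura $\sltwo$-opers on pointed stable curves are classified by
the same smooth proper Deligne--Mumford stack, whose dimension is explicit.
Both kinds of objects are given locally, even at nodes and marked points, by a
generator $v$ of the logarithmic tangent sheaf with $v^p=v$. Such a generator
lifts along a square-zero thickening: take the $p$-th power of any lift. It
does so uniquely up to conjugation, and smoothness follows by gluing one chart
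at a time.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is to prove the main theorem of \cite{Wak1} by direct computation with
vector fields. That theorem identifies the moduli stack of pre-Tango structures
with that of dormant generic Miura $\sltwo$-opers, and shows that it is smooth
and proper of a given dimension. We deduce all of this from one scalar equation
(cf.\ Lemma \ref{Leq}) and the local normal form that it yields (cf.\
Proposition \ref{Pmain}). Below we recall the statement and compare the proofs.

\subsection*{0.1}
Let $k$ be a field of characteristic $p>2$. A \emph{Tango structure} on a
smooth curve $X$ is a line subbundle $\mcL$ of $F_*\mcB$ such that
$F^*\mcL\to\Omega_X$ is an isomorphism. Here $F$ is the relative Frobenius
morphism and $\mcB$ is the sheaf of locally exact $1$-forms. The notion goes
back to H.~Tango \cite{Tan}, and it underlies M.~Raynaud's counterexample to
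Kodaira vanishing \cite{Ray}. Y.~Wakabayashi \cite{Wak1} extended it to pointed
stable curves, under the name \emph{pre-Tango structure}. He compared these
structures with \emph{dormant generic Miura $\sltwo$-opers}, which are certain
flat $\mbP^1$-bundles with two sections. The definitions are recalled in
\S\,\ref{Smiura} and \S\,\ref{Stango}.

\subsection*{0.2}
Fix $g,r\ge0$ with $2g-2+r>0$, and let $\Mbar$ be the stack of $r$-pointed
stable curves of genus $g$ over $k$. Fix also
$\ve=(\varepsilon_i)_{i=1}^r\in\mbF_p^{\,r}$ (the empty tuple if $r=0$). Let
$\Tanbar$ classify such curves with a pre-Tango structure of monodromies
$-\ve$, and let $\MOp$ classify such curves with a dormant generic Miura
$\sltwo$-oper of exponents $[\ve\,]$. Let $m_i\in\{0,\dots,p-1\}$ represent
$-\varepsilon_i$, and put
\[
N:=2g-2+\frac{2g-2+r+\sum_{i=1}^r m_i}{p}.
\]

\begin{intthm}[{cf.\ \cite{Wak1}, Theorems A, 5.4.1 and 6.3.2}]\label{ThA}
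\leavevmode
\begin{itemize}
\item[(i)] There is a canonical isomorphism
\[
\Tanbar\xrightarrow{\ \sim\ }\MOp
\]
over $\Mbar$. Both sides are (possibly empty) smooth proper Deligne--Mumford
stacks over $k$, finite over $\Mbar$.
\item[(ii)] Every irreducible component that meets the locus of smooth curves
has dimension $N$. In particular, that locus is empty unless $N$ is a
nonnegative integer.
\end{itemize}
\end{intthm}

The formula for $N$ is the one in Theorem 6.3.2 of \cite{Wak1}. The
introduction of that paper has $\varepsilon_i$ in place of $-\varepsilon_i$,
which is a misprint (cf.\ Remark \ref{Rsign}). Our proof also shows that every
component meets the locus of smooth curves (cf.\ Remark \ref{Rdense}). The case
$r=0$ has the following consequence.

\begin{intthm}[{cf.\ \cite{Wak1}, Theorem B}]\label{ThB}
Let $g>1$, and suppose that the stack $\mathfrak{Tan}_g$ of smooth proper
curves of genus $g$ with a Tango structure is nonempty. Then $p$ divides $g-1$,
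and $\mathfrak{Tan}_g$ is a smooth Deligne--Mumford stack of pure dimension
$2g-2+\frac{2g-2}{p}$, finite over $\mathfrak{M}_g$.
\end{intthm}

\subsection*{0.3}
In \cite{Wak1}, the correspondence is built from a rank two subbundle of
$F_*\mcO_X$, and finiteness is approached through $p$-nilpotent Cartan
connections and the Picard schemes of smooth curves. Smoothness comes from the
hypercohomology of complexes made from logarithmic Atiyah algebras. This last
step imports the deformation theory of curves with flat torsors, and results on
$p$-curvature from the monograph \cite{Wak2}.

Related work concerns smooth curves and varieties. Y.~Hoshi \cite{Hos} relates
Tango curves to Frobenius-affine structures. Theorem C of \cite{Wak3} gives
tangent and obstruction spaces for dormant indigenous bundles on smooth
varieties, again through hypercohomology. M.~Hippold \cite{Hip} proves that the
strata of exact differentials on smooth curves are smooth, by comparing a lower
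bound for the dimension with a tangent space found by gluing first-order
deformations.

\subsection*{0.4}
The present proof runs as follows. Both kinds of objects are connections on the
logarithmic tangent sheaf $\mcT$, which we view as divergence operators
$\delta:\mcT\to\mcO_X$. In both cases the defining condition says that $\mcT$
has local generators $v$ with
\[
\delta(v)=1,\qquad v^p=v,
\]
as the Euler field $z\partial_z$ does for the usual divergence on the affine
line. This description holds at the nodes too, and it reduces the deformation
theory to the formula for $(D+\xi)^p$ with $\xi$ infinitesimal. We need no
deformation complex, obstruction class, logarithmic deformation theory or
Picard scheme. No result of the papers in \S\,0.3 is used.

Several ingredients are not new. Lemma \ref{Lmiura} is the $\sltwo$ case of a
known description of generic Miura opers (cf.\ \cite{Fr}, Proposition 8.2.2;
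\cite{Wak1}, \S\,3.5). Proving finiteness from the leading term of the
$p$-curvature is an idea of S.~Mochizuki (cf.\ \cite{Mzk}, Chap.~II, \S\,2).
Lemma \ref{Llift} rests on an elementary form of the rigidity of $\mu_p$ (cf.\
\cite{SGA3}, Exp.~IX). The Riemann--Roch count in Proposition \ref{Pdim} is
that of \cite{Wak1}, Lemma 6.3.1, expressed with vector fields. All four are
proved below.

\section{Preliminaries}

This section fixes notation and states the standard facts that we use.

\subsection{Pointed stable curves}\label{Scurves}
The stack $\Mbar$ is a smooth proper Deligne--Mumford stack (cf.\ \cite{DM};
\cite{Kn}, Theorem 2.7). Let $\mfX=(X/S,\{\sigma_i\}_{i=1}^r)$ be a pointed
stable curve over a $k$-scheme $S$. We call the marked points and the nodes of
the fibers \emph{special}. Their complement $U\subseteq X$ is open,
schematically dense, and smooth over $S$.

Let $\Omega=\omega_{X/S}(\sum_i\sigma_i)$ be the line bundle of logarithmic
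$1$-forms, and let $\mcT$ be its dual. Then $\mcT$ is a subsheaf of the sheaf
of $S$-derivations of $\mcO_X$, closed under brackets and $p$-th powers. On $U$
it is the usual tangent sheaf. Near a marked point $x=0$ it is generated by
$D_0=x\partial_x$, and \'etale locally at a node $xy=t$ it is generated by
$D_0=x\partial_x-y\partial_y$. In both cases $D_0^p=D_0$. These local forms
show that
\begin{equation}\label{Evan}
D(h)\ \text{vanishes at the special points, for all $D\in\mcT$, $h\in\mcO_X$.}
\end{equation}

A \textbf{frame} is a local generator $D$ of $\mcT$. We define the function
$c_D$ by $D^p=c_DD$. Since $D$ commutes with $D^p$, we have $D(c_D)=0$.

\begin{lemma}\label{Lunit}
Near each point of $X$ there is a frame $D$ for which $c_D$ is a unit.
\end{lemma}

\begin{proof}
At a point of $U$, choose an \'etale coordinate $z$. Replacing $z$ by $z+1$ if
necessary, we may assume that it is a unit. Then $D=z\partial_z$ has $c_D=1$.
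At a special point any frame $D=uD_0$ will do. Indeed, Hochschild's formula
$(uD_0)^p=u^pD_0^p+(uD_0)^{p-1}(u)D_0$ (cf.\ \cite{Mat}, Theorem 25.5) gives
$c_D=u^{p-1}+u^{-1}D^{p-1}(u)$, which is a unit there by \eqref{Evan}.
\end{proof}

We also use a theorem of Grothendieck (cf.\ \cite{EGA}, 7.7.6).
\begin{itemize}
\item[(G)] If $S$ is noetherian and $\mcV$ is a vector bundle on $X$, then the
functor $S'\mapsto\Gamma(X_{S'},\mcV_{S'})$ is represented by a scheme affine
and of finite type over $S$. In particular, the vanishing of a section of
$\mcV$ is a closed condition on $S$.
\end{itemize}

\subsection{Connections and $p$-curvature}
A connection on a vector bundle $\mcV$ means a logarithmic connection
$\nabla:\mcV\to\Omega\otimes\mcV$ relative to $S$. Its \emph{monodromy} at
$\sigma_i$ is the endomorphism of $\sigma_i^*\mcV$ induced by
$\nabla_{x\partial_x}$. Its \emph{$p$-curvature} is given on a frame $D$ by
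\[
\psi_D=\nabla_D^p-c_D\nabla_D.
\]
This operator is $\mcO_X$-linear, and $\psi_{uD}=u^p\psi_D$.

For a smooth curve $Y/S$ with relative Frobenius $F:Y\to Y^{(1)}$, we use two
theorems of Cartier (cf.\ \cite{Katz}, Theorems 5.1 and 7.2). We identify the
underlying spaces of $Y$ and $Y^{(1)}$.
\begin{itemize}
\item[(C1)] Pull-back by $F$ is an equivalence from vector bundles on $Y^{(1)}$
to vector bundles on $Y$ with a connection without poles and with vanishing
$p$-curvature. Its inverse takes horizontal sections. In particular, such a
connection has local horizontal bases, and $\Ker(d)=\mcO_{Y^{(1)}}$.
\item[(C2)] The kernel of the Cartier operator
$F_*\Omega_{Y/S}\to\Omega_{Y^{(1)}/S}$ consists of the locally exact forms.
\end{itemize}

\subsection{Divergences}
A \textbf{divergence} on an open subset of $X$ is an additive map
$\delta:\mcT\to\mcO_X$ on that subset such that
\[
\delta(hw)=h\,\delta(w)+w(h)\qquad(h\in\mcO_X,\ w\in\mcT).
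\]
Since $\Omega\otimes\mcT=\mcO_X$, this is the same as a connection on $\mcT$,
namely $\nabla_Dw=\delta(w)D$. By duality it is also the same as a connection
on $\Omega$. On the domain of a frame $D$, a divergence is determined by the
function $\delta(D)$, which is arbitrary:
\[
\delta(uD)=L_D(u),\qquad\text{where } L_D(u):=D(u)+\delta(D)u.
\]
The \textbf{residue} of $\delta$ at $\sigma_i$ is
$\sigma_i^*(\delta(x\partial_x))$. It is the monodromy of the connection on
$\mcT$, and minus the monodromy of the dual connection on $\Omega$.

\section{Miura $\sltwo$-opers on pointed stable curves}

Here we identify generic Miura $\sltwo$-opers with divergences, express
dormancy by one equation, and deduce that the moduli stack is finite over
$\Mbar$ (cf.\ Proposition \ref{Pfin}).

\subsection{Generic Miura $\sltwo$-opers}\label{Smiura}
A $\mathrm{PGL}_2$-torsor is the same as a $\mbP^1$-bundle, and a Borel
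reduction is the same as a section. In these terms, Definitions 3.2.1, 3.3.1
and 3.8.1 of \cite{Wak1} read as follows.

\begin{defi}
A \textbf{generic Miura $\sltwo$-oper} on $\mfX$ is a $\mbP^1$-bundle $P\to X$
with a connection and two disjoint sections $s,s'$, such that $s'$ is
horizontal and the Kodaira--Spencer map $\mcT\to s^*\mcT_{P/X}$ is an
isomorphism. It is \textbf{dormant} if its $p$-curvature vanishes.
\end{defi}

Trivialize $P$ locally so that $s$ and $s'$ are the first and second coordinate
axes. The monodromy at $\sigma_i$ is then lower triangular, and its diagonal
part is called the \emph{exponent}. The oper is \emph{of exponents $[\ve\,]$}
if this is $\mathrm{diag}(0,\varepsilon_i)$ modulo scalars for every $i$ (cf.\
\cite{Wak1}, \S\S\,3.6 and 4.4, for this convention).

To a divergence $\delta$ we attach the connection on $\mcO_X\oplus\mcT$ given
by
\[
\nabla^\delta(h,w)=(dh,\ h+\delta(w))\in\Omega\oplus\mcO_X .
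\]

\begin{lemma}\label{Lmiura}
Every generic Miura $\sltwo$-oper on $\mfX$ is uniquely isomorphic to the
projectivization of $(\mcO_X\oplus\mcT,\nabla^\delta)$, with the sections given
by $\mcO_X$ and $\mcT$, for a unique divergence $\delta$. Every $\delta$
occurs. The oper is of exponents $[\ve\,]$ if and only if $\delta$ has residues
$\ve$. It is dormant if and only if $\nabla^\delta$ has vanishing
$p$-curvature.
\end{lemma}

\begin{proof}
Giving $(P,s,s')$ is equivalent to giving a line bundle $\mcL$: the bundle $P$
consists of the lines in $\mcO_X\oplus\mcL$, and $s,s'$ are the two summands.
The stabilizer of the second axis in $\mathrm{PGL}_2$ is the isomorphic image
of the group of matrices
$\left(\begin{smallmatrix}1&0\\ *&*\end{smallmatrix}\right)$. So a connection
on $P$ for which $s'$ is horizontal comes from a unique connection of the form
\[
(h,w)\mapsto(dh,\ h\kappa+\nabla_\mcL w),\qquad
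\kappa\in\Gamma(X,\Omega\otimes\mcL).
\]
The Kodaira--Spencer map of $s$ is $\kappa:\mcT\to\mcL$. It is an isomorphism
exactly when there is an identification $\mcL=\mcT$, necessarily unique, under
which $\kappa=1$. This proves the first two assertions, and the third is read
off from the diagonal of $\nabla^\delta$. Finally, the oper is dormant when the
$p$-curvature of $\nabla^\delta$ is scalar. Such a scalar is zero, because
$(\mcO_X,d)$ is a quotient of $(\mcO_X\oplus\mcT,\nabla^\delta)$.
\end{proof}

\subsection{The dormancy equation}
We call a divergence $\delta$ \textbf{dormant} if $\nabla^\delta$ has vanishing
$p$-curvature.

\begin{lemma}\label{Leq}
On the domain of any frame $D$, a divergence $\delta$ is dormant if and only if
\begin{equation}\label{E}
L_D^{p-1}(1)=c_D. \tag{$*$}
\end{equation}
In particular, if $v$ is a frame with $\delta(v)=1$, then $\delta$ is dormant
on the domain of $v$ if and only if $v^p=v$.
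\end{lemma}

\begin{proof}
Put $e=(1,0)$. We have $\nabla^\delta_De=(0,D)$ and
$\nabla^\delta_D(0,uD)=(0,L_D(u)D)$. Hence
\[
\psi_D(e)=\bigl(0,\ (L_D^{p-1}(1)-c_D)D\bigr).
\]
As $D(c_D)=0$, the operator $\psi_D$ commutes with $\nabla^\delta_D$. Since $e$
and $\nabla^\delta_De$ form a basis, $\psi_D=0$ if and only if $\psi_D(e)=0$.
For the last assertion, note that $L_v(1)=1$, so that \eqref{E} reads $1=c_v$.
\end{proof}

\subsection{Moduli of dormant divergences}
Let $\mfD$ be the stack of $r$-pointed stable curves of genus $g$ with a
dormant divergence. Let $\mfD_{\ve}$ be the substack where the residues are
$\ve$. By Lemma \ref{Lmiura},
\begin{equation}\label{Eiso}
\mfD_{\ve}\cong\MOp .
\end{equation}

\begin{prop}\label{Pfin}
The morphism $\mfD\to\Mbar$ is representable and finite, and $\mfD_{\ve}$ is
open and closed in $\mfD$.
\end{prop}

\begin{proof}
Consider the pairs $(\lambda,\delta)$, with $\lambda\in\mcO_X$ and
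$\delta:\mcT\to\mcO_X$ additive, such that
$\delta(hw)=h\delta(w)+\lambda w(h)$. They form a rank two vector bundle, with
local coordinates $(\lambda,\delta(D))$, whose formation commutes with base
change. Dormant divergences are the global sections for which first
$\lambda-1$, and then the $p$-curvature of $\nabla^\delta$, vanish. By (G), the
morphism $\mfD\to\Mbar$ is affine and of finite type.

It is therefore finite if it satisfies the valuative criterion of properness.
Let $S$ be the spectrum of a discrete valuation ring with uniformizer $\pi$,
and let $\delta$ be a dormant divergence on the generic fiber of $X/S$. On an
affine open subset $\Spec B\subseteq X$ with a frame $D$, write
$\delta(D)=b/\pi^n$ with $b\in B$ and $n\ge0$ minimal. Equation \eqref{E} gives
\[
(\pi^nD+b)^{p-1}(1)=\pi^{n(p-1)}c_D .
\]
If $n>0$, then $b^{p-1}\in\pi B$. The special fiber is reduced, so
$b\in\pi B$, contrary to minimality. Thus $\delta$ extends to $X$, and
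\eqref{E} still holds because $B\subseteq B[1/\pi]$.

Finally, take $D=x\partial_x$ and restrict \eqref{E} to $\sigma_i$. We find
that the residue $\rho$ satisfies $\rho^{p-1}=1$. So it is locally constant on
$S$, with values in $\mbF_p^\times$.
\end{proof}

\section{Pre-Tango structures and Euler frames}

This section establishes the correspondence in Theorem \ref{ThA}. The same
argument gives the local normal form used in \S\,\ref{Sdef}.

\subsection{Pre-Tango structures}\label{Stango}

\begin{defi}[{cf.\ \cite{Wak1}, Definition 5.3.1}]
A \textbf{pre-Tango structure} is a connection on $\Omega$ with vanishing
$p$-curvature whose horizontal sections are killed by the logarithmic Cartier
operator.
\end{defi}

The logarithmic Cartier operator takes values in a line bundle on $X^{(1)}$,
and it restricts to the usual one on $U$. By (C2) and the schematic density of
$U$, it kills a form if and only if that form is locally exact on $U$. We need
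nothing else about it.

\begin{defi}
An \textbf{Euler frame} for a divergence $\delta$ is a frame $v$ with
$\delta(v)=1$ and $v^p=v$.
\end{defi}

\subsection{Pre-Tango structures vs.\ dormant divergences}

\begin{prop}\label{Pmain}
For a divergence $\delta$ on $X$, the following are equivalent:
\begin{itemize}
\item[(a)] the dual connection on $\Omega$ is a pre-Tango structure;
\item[(b)] $\delta$ is dormant;
\item[(c)] $\delta$ has an Euler frame in a Zariski neighborhood of each point
of $X$.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). By (C1), $\Omega$ has horizontal generators locally on
$U$, and by (a) they are locally of the form $dz$. The dual frame
$D=\partial_z$ has $\delta(D)=0$ and $D^p=0$, so both sides of \eqref{E}
vanish. Hence the $p$-curvature of $\nabla^\delta$ vanishes on $U$, and by
density on $X$.

(b)$\Rightarrow$(c). Near a given point $q$, take $D$ as in Lemma \ref{Lunit},
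and put $u=c_D^{-1}L_D^{p-2}(1)$. By \eqref{E} and $D(c_D)=0$,
\[
\delta(uD)=D(u)+\delta(D)u=1 .
\]
If $u(q)\ne0$, put $v=uD$. If $u(q)=0$, then $D(u)(q)=1$, so $q\in U$ by
\eqref{Evan}. In that case (C1), applied to the subconnection $\mcT$ of
$\nabla^\delta$, gives a frame $D_1$ near $q$ with $\delta(D_1)=0$, and we put
$v=uD+D_1$. Either way, $v$ is a frame near $q$ with $\delta(v)=1$. By Lemma
\ref{Leq}, $v^p=v$.

(c)$\Rightarrow$(a). Let $\omega$ be dual to an Euler frame $v$. The dual
connection is given by $\nabla_v(h\omega)=(v(h)-h)\omega$. Its $p$-curvature
vanishes because $(v-1)^p=v-1$. If $h\omega$ is horizontal, then
$h\omega=v(h)\omega=dh$.
\end{proof}

In particular, pre-Tango structures are stable under base change. Since
dualizing changes the sign of the monodromy, \eqref{Eiso} gives the following.

\begin{cor}\label{Ciso}
There are canonical isomorphisms $\Tanbar\cong\mfD_{\ve}\cong\MOp$ over
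$\Mbar$. \qed
\end{cor}

\section{Deformations of dormant Miura opers}\label{Sdef}

It remains to prove that $\mfD$ is smooth and to find its dimension (cf.\
Propositions \ref{Psm} and \ref{Pdim}). For both purposes we may assume that
$k$ is algebraically closed.

\subsection{Lifting Euler frames}
Let $A'\to A$ be a surjection of Artinian local $k$-algebras with residue field
$k$, whose kernel $I$ satisfies $I^2=0$. Let $(\mfX,\delta)\in\mfD(A)$, and let
$\mfX'$ be a pointed stable curve over $A'$ lifting $\mfX$. For $V\subseteq X$
open, write $V'\subseteq X'$ for the open subscheme with the same points.

For $\eta\in I\mcT(V')$, the map $1+\eta$ is an automorphism of $\mcO_{V'}$
that reduces to the identity and preserves the marked points. It acts on vector
fields by
\begin{equation}\label{Econj}
w\mapsto(1-\eta)\,w\,(1+\eta)=w+[w,\eta].
\end{equation}
So it preserves $\mcT$ and acts on divergences by transport of structure.
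Moreover, for $D\in\mcT(V')$ and $\xi\in I\mcT(V')$,
\begin{equation}\label{Ejac}
(D+\xi)^p=D^p+\sum_{j=0}^{p-1}D^j\xi D^{p-1-j}=D^p+\ad(D)^{p-1}(\xi).
\end{equation}
The first equality holds because $I^2=0$. The second is the identity
$\sum_ja^jb^{p-1-j}=(a-b)^{p-1}$ in $\mbF_p[a,b]$, applied to left and right
multiplication by $D$.

\begin{lemma}\label{Llift}
Let $V\subseteq X$ be an affine open subset on which $\delta$ has an Euler
frame $v$. Then $\delta|_V$ lifts to a dormant divergence on $V'$. Any two such
lifts are conjugate under an automorphism $1+\eta$ with $\eta\in I\mcT(V')$.
\end{lemma}

\begin{proof}
Let $D\in\mcT(V')$ be any lift of $v$, and put
\[
v':=D^p .
\]
This is a frame lifting $v^p=v$. The difference $v'-D$ lies in $I\mcT(V')$ and
commutes with $D$, so \eqref{Ejac} gives $(v')^p=D^p=v'$. By Lemma \ref{Leq},
the divergence $\delta'$ with $\delta'(v')=1$ is a dormant lift of $\delta|_V$.

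Let $\delta''$ be another dormant lift. Let $L$ be the operator
$u\mapsto\delta''(uv')$, and put $w=L^{p-2}(1)\,v'$. Since $L(1)\equiv1$ modulo
$I$, we have $w=v'+\xi$ with $\xi\in I\mcT(V')$. Equation \eqref{E} gives
$\delta''(w)=L^{p-1}(1)=1$, and so $w^p=w$ by Lemma \ref{Leq}. Now \eqref{Ejac}
yields
\[
\xi=\ad(v')^{p-1}(\xi)=[v',\eta],\qquad\text{where }\eta:=\ad(v')^{p-2}(\xi).
\]
By \eqref{Econj}, $1+\eta$ carries $v'$ to $w$. Hence it carries $\delta'$ to
$\delta''$.
\end{proof}

\subsection{The smoothness of $\mfD$}

\begin{prop}\label{Psm}
The stack $\mfD$ is smooth over $k$.
\end{prop}

\begin{proof}
By Proposition \ref{Pfin}, $\mfD$ is a Deligne--Mumford stack of finite type.
So it suffices to lift any $(\mfX,\delta)\in\mfD(A)$ to $A'$, for $A'\to A$ as
above. Since $\Mbar$ is smooth, we may choose a lift $\mfX'$ of $\mfX$. By
Proposition \ref{Pmain}, $X$ is covered by affine open subsets $V_1,\dots,V_n$
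on which $\delta$ has Euler frames. There are finitely many special points, so
we can arrange that each lies in only one $V_j$. By Lemma \ref{Llift},
$\delta|_{V_j}$ has a dormant lift $\delta_j'$ on $V_j'$.

We glue the pieces $(V_j',\delta_j')$ one at a time. Suppose that those of
index less than $j$ have been glued to a lift of $(W,\delta|_W)$, where
$W=V_1\cup\dots\cup V_{j-1}$. The scheme $Z=W\cap V_j$ is affine, being open in
an affine curve. It lies in $U$, and it carries an Euler frame. The lift of $W$
and the scheme $V_j'$ induce two flat lifts of $Z$. These are isomorphic as
lifts, because $Z$ is smooth and affine. By Lemma \ref{Llift}, the isomorphism
can be chosen to match the two divergences, and we glue along it. Only two
schemes are glued at each step, so there is no cocycle condition.

The result is a flat lift $X''$ of $X$, with marked points and a dormant
divergence lifting $\delta$. It is locally isomorphic to $X'$, and properness
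and stability are checked on the closed fiber. Hence it is a pointed stable
curve, and we have the required object of $\mfD(A')$.
\end{proof}

\subsection{The dimension of $\mfD$}

\begin{prop}\label{Pdim}
Let $(\mfX,\delta)\in\mfD_{\ve}(k)$, with $X$ smooth. Then the tangent space of
$\mfD$ at this point has dimension $N$.
\end{prop}

\begin{proof}
Deformations of a smooth pointed curve over $k[t]/(t^2)$ are locally trivial.
By Lemma \ref{Llift}, so are the deformations of $(\mfX,\delta)$ in $\mfD$. The
tangent space is therefore $H^1(X,\mcA)$, where $\mcA\subseteq\mcT$ is the
sheaf of those $\eta$ for which $1+t\eta$ preserves $\delta$. In terms of a
local Euler frame $v$, this condition is $\delta([v,\eta])=0$, by
\eqref{Econj}. For $\eta=hv$ we have
\[
\delta([v,\eta])=\delta(v(h)v)=v(v(h)+h)=v(\delta(\eta)).
\]
Hence $\mcA=\Ker(d\circ\delta)$. Putting $\mcK=\Ker(\delta)$, we obtain an
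exact sequence of $\mcO_{X^{(1)}}$-modules
\[
0\longrightarrow\mcK\longrightarrow\mcA\xrightarrow{\ \delta\ }
\mcO_{X^{(1)}}\longrightarrow0 .
\]
It is exact on the right because $\delta(hv)=h$ whenever $dh=0$.

At $\sigma_i$, the coefficient of $x^m$ in
$\delta(x^m\cdot x\partial_x)$ is $m+\varepsilon_i$. So the connection induced
on $\mcT(-\sum_im_i\sigma_i)$ has no poles. Also, a nonzero local section of
$\mcK$ vanishes at $\sigma_i$ to an order congruent to $m_i$ modulo $p$, and so
lies in this subsheaf. By (C1), $\mcK$ is a line bundle with
$F^*\mcK\cong\mcT(-\sum_im_i\sigma_i)$. Thus
\[
\deg\mcK=-\frac{2g-2+r+\sum_im_i}{p}.
\]
Since $\deg\mcT<0$, we have $H^0(X,\mcA)=0$. The Riemann--Roch theorem now
gives
\[
\dim H^1(X,\mcA)=-\chi(\mcK)-\chi(\mcO_{X^{(1)}})=2g-2-\deg\mcK=N.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{ThA} and \ref{ThB}}

\begin{proof}[Proof of Theorem \ref{ThA}]
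Corollary \ref{Ciso} identifies both stacks with $\mfD_{\ve}$. By Proposition
\ref{Pfin}, this is finite over $\Mbar$, hence a proper Deligne--Mumford stack.
It is open in $\mfD$, hence smooth by Proposition \ref{Psm}. Assertion (ii)
then follows from Proposition \ref{Pdim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThB}]
Let $X/S$ be smooth and unpointed. The horizontal sections of a pre-Tango
structure form a line bundle $\mcL\subseteq F_*\mcB$ with
$F^*\mcL\cong\Omega$, by (C1). It is a subbundle: it is locally generated by
$dz$ for an \'etale coordinate $z$, and the forms $z^jdz$ ($0\le j\le p-2$) are
a basis of $F_*\mcB$. Conversely, by (C1), each Tango structure arises from a
unique pre-Tango structure. So $\mathfrak{Tan}_g$ is the locus of smooth curves
in the stack of Theorem \ref{ThA} for $r=0$. If it is nonempty, then $N$ is an
integer, and so $p\mid g-1$.
\end{proof}

\begin{rema}\label{Rsign}
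The sign in the definition of $m_i$ matters. Mark $\mbP^1$ at $0,1,\infty$, and
put $\delta(h\partial_z)=\partial_z(h)$. The Euler frames $z\partial_z$ and
$(z-1)\partial_z$ show that $\delta$ is dormant. Its residues are
$\ve=(1,1,-1)$, so $(m_i)=(p-1,p-1,1)$ and $N=0$, as expected. With
representatives of $+\varepsilon_i$ the formula would give $-1+2/p<0$, and so
would predict an empty stack.
\end{rema}

\begin{rema}\label{Rdense}
Every component of $\mfD$ meets the locus of smooth curves, so that
$\mfD_{\ve}$ is empty or of pure dimension $N$. To see this, take
$(\mfX,\delta)\in\mfD(k)$. Choose a deformation $\mfX'$ over $k[t]/(t^2)$ in
which every node has the equation $xy=t$ (cf.\ \cite{DM}, \S\,1). The proof of
Proposition \ref{Psm} gives a deformation of $(\mfX,\delta)$ whose curve is
locally isomorphic to $X'$. By smoothness it extends to a $k[[t]]$-point of
$\mfD$. Each node then has an equation $xy=s(t)$ with $s(t)\ne0$, so the
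generic fiber is smooth.
\end{rema}

\begin{thebibliography}{SGA3}

\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the
space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969),
75--109.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem[Fr]{Fr} E.~Frenkel, \emph{Langlands correspondence for loop groups},
Cambridge Univ. Press, 2007.

\bibitem[Hip]{Hip} M.~Hippold, \emph{The moduli space of twisted exact
differential forms on curves in positive characteristic}, arXiv:2606.19241
(2026).

\bibitem[Hos]{Hos} Y.~Hoshi, \emph{Frobenius-affine structures and Tango
curves}, Nagoya Math. J., published online November 2022.

\bibitem[Katz]{Katz} N.~M.~Katz, \emph{Nilpotent connections and the monodromy
theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39}
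(1970), 175--232.

\bibitem[Kn]{Kn} F.~F.~Knudsen, \emph{The projectivity of the moduli space of
stable curves, II}, Math. Scand. \textbf{52} (1983), 161--199.

\bibitem[Mat]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
Univ. Press, 1986.

\bibitem[Mzk]{Mzk} S.~Mochizuki, \emph{A theory of ordinary $p$-adic curves},
Publ. RIMS \textbf{32} (1996).

\bibitem[Ray]{Ray} M.~Raynaud, \emph{Contre-exemple au ``vanishing theorem'' en
caract\'eristique $p>0$}, in: C.~P.~Ramanujam---a tribute, Springer, 1978,
273--278.

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en
groupes II}, Lecture Notes in Math. \textbf{152}, Springer, 1970.

\bibitem[Tan]{Tan} H.~Tango, \emph{On the behavior of extensions of vector
bundles under the Frobenius map}, Nagoya Math. J. \textbf{48} (1972), 73--89.

\bibitem[Wak1]{Wak1} Y.~Wakabayashi, \emph{Moduli of Tango structures and
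dormant Miura opers}, Mosc. Math. J. \textbf{20} (2020), 575--636. Our
references are to the version arXiv:1709.04241.

\bibitem[Wak2]{Wak2} Y.~Wakabayashi, \emph{A theory of dormant opers on pointed
stable curves}, arXiv:1411.1208.

\bibitem[Wak3]{Wak3} Y.~Wakabayashi, \emph{Frobenius-Ehresmann structures and
Cartan geometries in positive characteristic}, arXiv:2109.02826.

\end{thebibliography}

\end{document}
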